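\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\ks}{\Bbbk[\mathcal{S}]}
\newcommand{\aps}{{\rm AP}_{\mathcal S}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\boldsymbol\epsilon}
\newcommand{\ini}[1]{{\rm in}(#1)}
\newcommand{\id}[1]{\langle #1\rangle}
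\newcommand{\degs}[1]{|#1|_{\mathcal S}}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The short resolution in any dimension]{Computing the short resolution of a simplicial toric ring in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13F65, 13P10, 20M50, 68Q17}
\keywords{Short resolution, simplicial toric ring, Apery set, Schreyer resolution, output-polynomial algorithm}

\begin{document}

\begin{abstract}
The short resolution of a graded ring is its minimal free resolution over a Noether normalization. For simplicial toric rings of dimension $3$, García-Marco, Gimenez and González-Sánchez obtained its shifts by pruning a Schreyer resolution. We remove the restriction on the dimension. Our algorithm returns both the shifts and the maps, and it uses no Gröbner basis. It performs $O(\beta^4)$ field operations, where $\beta$ is the total rank of the short resolution and the implied constant does not depend on the dimension. The Schreyer resolution, in contrast, can be exponentially larger than $\beta$ for every order of the variables. We finally show that the toric hypothesis cannot be dropped. For binomial ideals, pruning the first step is NP-hard even when the reduced Gröbner basis is given, and the shifts cannot be computed in time polynomial in the input and $\beta$ unless ${\rm FPT}={\rm W}[1]$.
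\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\kk$ and grade $R=\kk[x_1,\ldots,x_n]$ by positive integer weights $\omega_1,\ldots,\omega_n$. Suppose that $I\subset R$ is a homogeneous ideal such that $R/I$ has dimension $d$ and is a finite module over $A=\kk[x_{n-d+1},\ldots,x_n]$. The minimal graded free resolution of this $A$-module,
\begin{equation}\label{eq:short}
0\rightarrow F_p\xrightarrow{\psi_p}\cdots\xrightarrow{\psi_1}F_0\xrightarrow{\psi_0}R/I\rightarrow0,
\end{equation}
is called the {\it short resolution} of $R/I$. It determines the depth, the Hilbert series and, for the standard grading, the Castelnuovo--Mumford regularity. Throughout the paper, $\beta_i$ is the rank of $F_i$ and $\beta:=\beta_0+\cdots+\beta_p$. The toric rings that fit in this setting are the simplicial ones.
\medskip

For toric rings, Pisón \cite{Pison} and Ojeda and Vigneron-Tenorio \cite{OV} gave a presentation of $R/I$ over $A$ and expressed its Betti numbers by simplicial homology. Dimension $2$ was treated in \cite{BGGM}. The closest work to ours is that of García-Marco, Gimenez and González-Sánchez \cite{GGG}. From a Gröbner basis of any ideal $I$ as above, they construct a Schreyer resolution of $R/I$ over $A$, which need not be minimal. When $R/I$ is a simplicial toric ring {\it of dimension $3$}, they determine which of its basis elements give the shifts of \eqref{eq:short}; see \cite[Thms.~3.7 and 3.9, Alg.~3]{GGG}. They call this process {\it pruning}.

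In higher dimension, one can write a simplicial toric ring as a direct sum of shifted monomial ideals of $A$, following Hoa and Stückrad \cite{HS} and Böhm, Eisenbud and Nitsche \cite{BEN}. One can then apply a general method to each summand: Schreyer's algorithm \cite{LS}, the reduction of a non-minimal resolution \cite{AFG,TV}, or the closed formulas of Eagon, Miller and Ordog \cite{EMO}. These methods pass through objects that can be much larger than the minimal resolution. To our knowledge, none of them has been shown to have a cost polynomial in $\beta$ when $d$ is allowed to grow.
\medskip

Our main result is Theorem~\ref{thm:main}. It states that the short resolution of a simplicial toric ring {\it of any dimension}, including its maps, can be computed from the $n$ generators of the semigroup with
\[
O(\beta^4)\ \text{ field operations}\qquad\text{and}\qquad O(n^2\beta^3)\ \text{ integer operations},
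\]
where the constants are absolute. No Gröbner basis is needed, and no intermediate complex has more than $2\beta+1$ basis elements. Listing the shifts already takes $\beta$ steps, so the cost is optimal up to a polynomial. The same algorithm computes the minimal free resolution of an arbitrary monomial ideal (Corollary~\ref{cor:monomial}).

In Section~\ref{sec:apery} we recall the decomposition of \cite{HS,BEN} and compute the Apery set. The main algorithm is in Section~\ref{sec:pruning}. It attaches one cone for each element of the Apery set and prunes after each cone. Its ingredients are classical, and without the pruning it would produce Lyubeznik's resolution \cite{Lyu}. The principle that each step of a minimal monomial resolution is controlled by the previous step and the generators goes back to Herzog and Srinivasan \cite{HSr}; see also \cite[Prop.~3.4]{Kat} and \cite[Thm.~1.2]{ABHMW}. The point we add is that pruning between two cones never touches what was built before. Each pruned complex is therefore already a subcomplex of the final minimal resolution, and this is what bounds the cost.
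\medskip

In Section~\ref{sec:schreyer} we return to the Schreyer resolution. Our algorithm prunes it in every dimension, but we show that constructing it can be very expensive. In dimension $4$ its first step can have size quadratic in $\beta$. In large dimension its total rank can be exponential in $\beta$ for every order of the variables (Proposition~\ref{prop:gap}).

It is observed in \cite[Sect.~3]{GGG} that the pruning algorithm given there fails for ideals that are not toric. One would like to have Theorem~\ref{thm:main} for every homogeneous ideal. In Section~\ref{sec:hard} we prove that, under standard hypotheses of complexity theory, this is impossible already for binomial ideals (Theorems~\ref{thm:np} and~\ref{thm:w1}).
\medskip

Two questions remain open. First, our hardness results do not cover prime ideals that are not toric. Second, in characteristic zero our deterministic bound on the number of bit operations involves the bit size of the output, and we do not know whether this size is polynomial in the input and $\beta$. The second issue does not arise in positive characteristic, and for the shifts it can be avoided by randomization (Corollary~\ref{cor:bits}).

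\section{The Apery set without Gröbner bases}\label{sec:apery}

Let $\mS\subset\N^d$ be the monoid generated by nonzero vectors $\mA=\{\bfa_1,\ldots,\bfa_n\}$, and let $I_\mA\subset R$ be its toric ideal, so that $R/I_\mA\cong\ks\subset\kk[t_1,\ldots,t_d]$. We assume that $\mS$ is simplicial, with extremal generators $\bfe_i:=\bfa_{n-d+i}$ for $1\le i\le d$. As in \cite{GGG}, we take $\bfe_i$ to be a positive multiple of the $i$-th unit vector. This is achieved in polynomial time by multiplying all the generators by $|\det E|\,E^{-1}$, where $E$ has columns $\bfe_1,\ldots,\bfe_d$.

We write $|\bfs|$ for the sum of the coordinates of $\bfs\in\N^d$, and set $\omega_i:=|\bfa_i|$. The $\mS$-degree of a monomial $u\in R$ is denoted by $\degs{u}$, where $\degs{x_i}=\bfa_i$. We abbreviate $y_i:=x_{n-d+i}$. The short resolution is $\mS$-graded, and $\beta_{i,\bfs}$ denotes the number of summands $A(-\bfs)$ in $F_i$.
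\medskip

A {\it class} is a congruence class of $\N^d$ modulo $\Z\bfe_1+\cdots+\Z\bfe_d$. We write $\bfs\preceq\bfs'$ when $\bfs'-\bfs=\sum_i c_i\bfe_i$ with $c_i\in\N$, and in this case we set
\[
\mu(\bfs,\bfs'):=y_1^{c_1}\cdots y_d^{c_d}\in A.
\]
Inside a class, $\preceq$ is the coordinatewise order. Hence two elements $\bfs,\bfs'$ of a class have a least upper bound $\bfs\vee\bfs'$, which is their coordinatewise maximum.

The {\it Apery set} $\aps$ is the set of $\preceq$-minimal elements of $\mS$. The monomials $\bft^{\bfb}$ with $\bfb\in\aps$ minimally generate the $A$-module $\ks$, so $|\aps|=\beta_0$. Grouping monomials by classes gives the decomposition of \cite[Prop.~2.2]{HS} and \cite[Thm.~2.1]{BEN}:
\begin{equation}\label{eq:dec}
\ks=\bigoplus_P M_P,\qquad M_P:=\sum_{\bfb\in P}A\,\bft^{\bfb},
\end{equation}
where $P$ runs over the nonempty intersections of $\aps$ with a class.

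Algorithm~\ref{alg:apery} computes $\aps$. It adapts the shortest path method used for numerical semigroups \cite{Nij}.

\begin{algorithm}[ht]
\caption{The Apery set.}\label{alg:apery}
\begin{flushleft}
\textbf{Input:} The generators $\bfa_1,\ldots,\bfa_n$ of $\mS$.\\
\textbf{Output:} The set $W=\aps$.
\end{flushleft}
\begin{algorithmic}[1]
\State $W\gets\emptyset$; \ $Q\gets$ the list $(\mathbf 0)$.
\While{$Q$ is not empty}
\State Remove from $Q$ an entry $\bfs$ with $|\bfs|$ minimum.
\If{no $\bfb\in W$ satisfies $\bfb\preceq\bfs$}
\State Add $\bfs$ to $W$, and append $\bfs+\bfa_1,\ldots,\bfs+\bfa_{n-d}$ to $Q$.
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:apery}
Algorithm~\ref{alg:apery} returns $\aps$ after $O(n^2\beta_0^2)$ integer operations. Every vector $\bfs$ that it handles satisfies $|\bfs|\le\beta_0\max_i\omega_i$.
\end{proposition}

\begin{proof}
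All the entries of $Q$ lie in $\mS$, and they are removed in nondecreasing order of $|\bfs|$. We claim that, at the first moment when the loop is tested and $Q$ has no entry with $|\bfs|\le m$, one has $W=\{\bfb\in\aps: |\bfb|\le m\}$.

This is clear for $m=0$. Let $m\geq1$ and assume the claim for $m-1$. An element $\bfb\in\aps$ with $|\bfb|=m$ can be written as $\bfb'+\bfa_j$ with $\bfb'\in\mS$. Its minimality forces $j\le n-d$ and $\bfb'\in\aps$, so $\bfb$ has been appended to $Q$. It is added to $W$ the first time that it is removed, and its later copies are rejected. An entry $\bfs\notin\aps$ with $|\bfs|=m$ lies above some $\bfb\in\aps$ with $|\bfb|<m$, and is rejected. This proves the claim.

At most $1+(n-d)\beta_0$ entries ever enter $Q$, and processing one of them costs $O(n\beta_0)$ operations. Finally, each entry is a sum of generators whose proper initial partial sums are distinct elements of $\aps$. Such a sum has at most $\beta_0$ terms.
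\end{proof}

\section{Pruning algorithm in arbitrary dimension}\label{sec:pruning}

By \eqref{eq:dec}, it is enough to resolve each $M_P$. We therefore fix pairwise incomparable elements $P=\{\bfb_1,\ldots,\bfb_N\}$ of one class, numbered in any order. The monomials of $M_P$ are the $\bft^\bfs$ with $\bfs$ in
\[
\Gamma:=\{\bfs\in\N^d : \bfb_j\preceq\bfs\text{ for some }j\}.
\]

\subsection{Labelled complexes}
We encode multigraded complexes by scalar matrices and labels, as is usual for monomial resolutions \cite{BS,PV}.

\begin{definition}
A {\it labelled complex} is a finite-dimensional complex of $\kk$-vector spaces
\[
L:\ \cdots\xrightarrow{\partial}L_1\xrightarrow{\partial}L_0\xrightarrow{\partial}L_{-1}\rightarrow0
\]
with a fixed basis of each $L_i$, whose elements are called {\it $i$-cells}. We write $[g:g']$ for the coefficient of the cell $g'$ in $\partial g$, and we require the following.
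\begin{itemize}
\item There is a single $(-1)$-cell $\varnothing$, and $\partial g=\varnothing$ for every $0$-cell $g$.
\item Every cell $g\neq\varnothing$ has a label $\sigma(g)\in\Gamma$. The label of $\varnothing$ is a symbol $-\infty$ that is smaller than all the elements of $\Gamma$.
\item If $[g:g']\ne0$, then $\sigma(g')\preceq\sigma(g)$.
\end{itemize}
A {\it pivot} is a pair of cells $(f,f')$ with $[f:f']\neq0$ and $\sigma(f)=\sigma(f')$. For $\bfs\in\Gamma$, the cells with label $\preceq\bfs$ span a subcomplex, denoted by $L_{\preceq\bfs}$.
\end{definition}

A labelled complex gives a complex of graded $A$-modules $F(L)\to M_P$. The free module $F(L)_i$ has one generator $\eps_g$ of degree $\sigma(g)$ for each $i$-cell $g$, and
\begin{equation}\label{eq:maps}
\psi_0(\eps_g)=\bft^{\sigma(g)},\qquad
\psi_i(\eps_g)=\sum_{[g:g']\neq0}[g:g']\;\mu\big(\sigma(g'),\sigma(g)\big)\,\eps_{g'}\quad(i\ge1).
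\end{equation}

\begin{lemma}\label{lem:hom}
If $L$ has no pivot and $L_{\preceq\bfs}$ is exact for all $\bfs\in\Gamma$, then $F(L)$ is the minimal graded free resolution of $M_P$.
\end{lemma}

\begin{proof}
The component of degree $\bfs$ of $F(L)\to M_P\to0$ is zero if $\bfs\notin\Gamma$, and it is isomorphic to $L_{\preceq\bfs}$ if $\bfs\in\Gamma$. The nonzero constant entries of the maps $\psi_i$, $i\geq1$, correspond to the pivots.
\end{proof}

Let $(f,f')$ be a pivot with $f\in L_i$; note that $i\geq1$. To {\it cancel} this pivot is to replace $L$ by its quotient by the exact subcomplex $\kk f\oplus\kk\,\partial f$. The cells other than $f$ and $f'$ form a basis of the quotient, and they keep their labels. For $g\in L_i$ and $g'\in L_{i-1}$, the coefficient $[g:g']$ is replaced by
\begin{equation}\label{eq:gauss}
[g:g']-\frac{[g:f']\,[f:g']}{[f:f']}.
\end{equation}
All the other coefficients between remaining cells are unchanged.

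\begin{lemma}\label{lem:cancel}
Cancelling a pivot produces a labelled complex and preserves the homology of $L_{\preceq\bfs}$ for every $\bfs\in\Gamma$.
\end{lemma}

\begin{proof}
If the second term in \eqref{eq:gauss} is nonzero, then
\begin{equation}\label{eq:between}
\sigma(g')\preceq\sigma(f)=\sigma(f')\preceq\sigma(g),
\end{equation}
which gives the first assertion. If $\sigma(f)\preceq\bfs$, then $L_{\preceq\bfs}$ is replaced by its quotient by an exact subcomplex. Otherwise $L_{\preceq\bfs}$ contains neither $f$ nor $f'$, and it does not change.
\end{proof}

\subsection{The algorithm}
For $0\le j\le N$, set
\[
\Gamma_j:=\{\bfs\in\Gamma : \bfb_l\not\preceq\bfs\text{ for all }l>j\}.
\]
Then $\emptyset=\Gamma_0\subset\Gamma_1\subset\cdots\subset\Gamma_N=\Gamma$, and each $\Gamma_j$ is closed under passing to smaller elements of $\Gamma$. Moreover,
\begin{equation}\label{eq:layer}
\Gamma_j\setminus\Gamma_{j-1}=\{\bfs\in\Gamma_j:\bfb_j\preceq\bfs\}.
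\end{equation}
The $j$-th {\it round} of Algorithm~\ref{alg:main} makes the complex exact in the degrees \eqref{eq:layer}. Unlike the usual iterated mapping cone, it does not resolve the submodule generated by $\bft^{\bfb_1},\ldots,\bft^{\bfb_j}$, whose resolution may be much larger than that of $M_P$.

\begin{algorithm}[ht]
\caption{The minimal free resolution of $M_P$.}\label{alg:main}
\begin{flushleft}
\textbf{Input:} Pairwise incomparable elements $\bfb_1,\ldots,\bfb_N$ of one class.\\
\textbf{Output:} The minimal graded free resolution of $M_P$.
\end{flushleft}
\begin{algorithmic}[1]
\State $L\gets$ the complex whose only cell is $\varnothing$.
\For{$j=1,\ldots,N$}
\State $K\gets$ the span of the cells $g$ of $L$ such that $\sigma(g)\vee\bfb_j\in\Gamma_j$.
\State\label{line:cone} For each $i$-cell $g$ of $K$, $i\geq-1$, add to $L$ an $(i+1)$-cell $\widehat g$ with
\Statex \hspace{3cm}$\sigma(\widehat g)=\sigma(g)\vee\bfb_j,\qquad \partial\widehat g=g-\sum_{g'}[g:g']\,\widehat{g'}$.
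\State\label{line:prune} For $i=1,2,\ldots$, cancel pivots $(f,f')$ with $f\in L_i$ until none is left.
\EndFor
\State \Return $F(L)$, with the maps \eqref{eq:maps}.
\end{algorithmic}
\end{algorithm}

Denote by $L^j$ the complex at the end of round $j$, and by $L^0$ the initial one.

\begin{theorem}\label{thm:rounds}
Algorithm~\ref{alg:main} is well defined, and the following hold for $0\le j\le N$.
\begin{enumerate}[\rm(a)]
\item $L^j$ is a labelled complex without pivots, and the labels of its cells other than $\varnothing$ lie in $\Gamma_j$.
\item $L^j_{\preceq\bfs}$ is exact for every $\bfs\in\Gamma_j$.
\item If $j\geq1$, then $L^{j-1}$ is the subcomplex of $L^j$ spanned by $\varnothing$ and the cells with label in $\Gamma_{j-1}$.
\end{enumerate}
In particular, $F(L^N)$ is the minimal graded free resolution of $M_P$, and it contains every $F(L^j)$ as a subcomplex.
\end{theorem}

\begin{proof}
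The case $j=0$ is trivial. Assume the statement for $j-1$ and consider round $j$. We call the cells of $L^{j-1}$ {\it old} and the cells $\widehat g$ {\it new}.

The cell $\varnothing$ belongs to $K$, because the elements of $P$ are incomparable and so $\bfb_j\in\Gamma_j$. If $g$ is a cell of $K$ and $[g:g']\neq0$, then
\[
\bfb_j\preceq\sigma(g')\vee\bfb_j\preceq\sigma(g)\vee\bfb_j\in\Gamma_j,
\]
so $g'\in K$. Thus $K$ is a subcomplex, and line~\ref{line:cone} makes sense. Extending $g\mapsto\widehat g$ linearly, we have $\partial\widehat g=g-\widehat{\partial g}$ and
\[
\partial\partial\widehat g=\partial g-\big(\partial g-\widehat{\partial\partial g}\big)=0.
\]
The labels of $g$ and of the cells in $\widehat{\partial g}$ are $\preceq\sigma(\widehat g)$, and $\partial\widehat\varnothing=\varnothing$. Hence line~\ref{line:cone} produces a labelled complex, which we call $\widetilde L$. Its new cells have labels in $\Gamma_j\setminus\Gamma_{j-1}$.

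We check that $\widetilde L_{\preceq\bfs}$ is exact for $\bfs\in\Gamma_j$. If $\bfs\in\Gamma_{j-1}$, then $\bfb_j\not\preceq\bfs$, so $\widetilde L_{\preceq\bfs}=L^{j-1}_{\preceq\bfs}$ is exact by induction. Otherwise $\bfb_j\preceq\bfs$. For an old cell $g$ we then have
\[
\sigma(g)\preceq\bfs\ \Longleftrightarrow\ \sigma(g)\vee\bfb_j\preceq\bfs,
\]
and these conditions imply $g\in K$. So the cells of $\widetilde L_{\preceq\bfs}$ are exactly the cells $g$ of $L^{j-1}_{\preceq\bfs}$ together with the corresponding cells $\widehat g$. The linear map $\theta$ given by $\theta(g)=\widehat g$ and $\theta(\widehat g)=0$ satisfies $\partial\theta+\theta\partial={\rm id}$ on $\widetilde L_{\preceq\bfs}$, which is therefore exact. By Lemma~\ref{lem:cancel}, exactness survives line~\ref{line:prune}. This proves (b).

Two old cells do not form a pivot, by induction. An old cell and a new cell have different labels. Hence every pivot consists of two new cells. The boundary of an old cell involves only old cells, so cancelling such a pivot leaves $L^{j-1}$ unchanged. The same argument then applies to each later cancellation of the round, and this proves (c).

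Finally, cancelling a pivot with $f\in L_i$ modifies only coefficients between $i$-cells and $(i-1)$-cells. It creates no pivot in any other homological degree, so no pivot remains after line~\ref{line:prune}. This proves (a). The last assertion follows from (c) and Lemma~\ref{lem:hom}.
\end{proof}

We can say exactly how many cells of each degree survive. The following rule replaces, in arbitrary dimension, the membership tests of \cite[Thms.~3.7 and 3.9]{GGG}. Some dependence on $\kk$ is unavoidable, in view of the example in \cite[Sect.~4]{GGG}.

\begin{proposition}\label{prop:rule}
Let $\bfs\in\Gamma$, and let $j$ be the largest index with $\bfb_j\preceq\bfs$. Let $Q_\bfs$ be the complex whose basis consists of the cells $g$ of $L^{j-1}$ with $\sigma(g)\vee\bfb_j=\bfs$, and whose coefficients $[g:g']$ are those of $L^{j-1}$. Then
\[
\beta_{i,\bfs}(M_P)=\dim_\kk H_{i-1}(Q_\bfs)\qquad\text{for all }i\ge0.
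\]
\end{proposition}

\begin{proof}
We have $\bfs\in\Gamma_j\setminus\Gamma_{j-1}$, so cells with label $\bfs$ are created or cancelled only in round $j$. Consider the quotient of $L_{\preceq\bfs}$ by the span of the cells with label different from $\bfs$. After line~\ref{line:cone}, its cells are the $\widehat g$ with $g\in Q_\bfs$, and $[\widehat g:\widehat{g'}]=-[g:g']$. It is thus $Q_\bfs$ shifted by one, up to sign.

Cancelling a pivot with label $\bfs$ does not change the homology of this quotient. Cancelling a pivot with another label does not change the quotient at all, by \eqref{eq:between}. At the end of the round its differential is zero, and the formula follows.
\end{proof}

\begin{example}
Let $d=4$, let $\bfe_i$ be twice the $i$-th unit vector, and let the other generators of $\mS$ be
\[
\bfb_1=(1,3,1,3),\quad\bfb_2=(3,1,1,3),\quad\bfb_3=(1,3,3,1),\quad\bfb_4=(3,1,3,1).
\]
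Then $\ks=A\oplus M_P$ with $P=\{\bfb_1,\ldots,\bfb_4\}$. We name the cell $\widehat g$ created in round $j$ by appending $j$ to the name of $g$. The first three rounds create the cells $1$; then $2$ and $12$; then $3$ and $13$. The cells $23$ and $123$ are never created, because their label $\bfs=(3,3,3,3)$ would lie above $\bfb_4$.

The last round creates $4$, $14$, $24$, $34$, $124$ and $134$. Among these, $14$, $124$ and $134$ have label $\bfs$. Cancelling the pivot $(124,14)$ leaves the short resolution
\[
0\to A\xrightarrow{\psi_2}A^4\to A^5\to\ks\to0,\qquad
\psi_2(\eps_{134})=y_1\eps_{13}+y_4\eps_{34}-y_3\eps_{12}-y_2\eps_{24}.
\]
\end{example}

\subsection{The cost}
We now run Algorithm~\ref{alg:apery}, split $\aps$ into classes, and apply Algorithm~\ref{alg:main} to each of them.

\begin{theorem}\label{thm:main}
Let $\ks$ be a simplicial toric ring of any dimension over any field. The procedure above computes from $\mA$ the shifts and the maps of the $\mS$-graded short resolution of $\ks$. Moreover:
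\begin{enumerate}[\rm(a)]
\item None of the complexes that it builds has more than $2\beta+1$ cells other than $\varnothing$.
\item It performs $O(\beta^4)$ operations in the prime field of $\kk$ and $O(n^2\beta^3)$ operations on the coordinates of vectors. These coordinates are integers bounded by $\beta_0\max_i\omega_i$, and the implied constants are absolute.
\item For every $q\geq0$, the maps $\psi_0,\ldots,\psi_q$ can be computed within the same bounds, with $\beta$ replaced by $\beta_0+\cdots+\beta_q$. In addition, $\beta_{q+1}\le\beta_0\beta_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Correctness follows from \eqref{eq:dec}, Proposition~\ref{prop:apery} and Theorem~\ref{thm:rounds}. By Theorem~\ref{thm:rounds}, each $L^{j-1}$ has at most $\beta$ cells other than $\varnothing$. Line~\ref{line:cone} adds at most $\beta+1$ cells, which gives (a).

Splitting $\aps$ into classes costs $O(d\beta_0^2)$ integer operations, and there are $\beta_0$ rounds in total. In one round, computing the labels, testing their membership in $\Gamma_j$ and comparing them with each other costs $O(d\beta^2)$ integer operations. There are at most $\beta$ cancellations in the round. Finding a pivot and applying \eqref{eq:gauss} costs $O(\beta^2)$ operations in the prime field. Together with Proposition~\ref{prop:apery} and the inequalities $d\le n$ and $\beta_0\le\beta$, this gives (b).

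For (c), stop line~\ref{line:prune} after $i=q+1$, and discard the $(q+1)$-cells at the end of each round. The cancellations with $i\le q+1$ involve only new cells of homological degree at most $q+1$. These cells and their boundaries are determined by the old cells of degree at most $q$. The cancellations with $i\ge q+2$ affect neither the cells of degree at most $q$ nor their boundaries. By induction on $j$, the modified algorithm thus produces the part of $L^j$ in homological degrees at most $q$, and the count above applies to it. Finally, each of the $\beta_0$ rounds creates at most $\beta_q$ cells of degree $q+1$.
\end{proof}

We now count bit operations. The vectors of $\mA$ are written in binary.

\begin{corollary}\label{cor:bits}
Let $\ell$ be the bit size of $\mA$.
\begin{enumerate}[\rm(a)]
\item If ${\rm char}(\kk)>0$, the running time is polynomial in $\ell$, $\beta$ and $\log{\rm char}(\kk)$.
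\item If ${\rm char}(\kk)=0$, the running time is polynomial in $\ell$ and the bit size of the returned resolution. For fixed $q$, the maps $\psi_0,\ldots,\psi_q$ are computed in time polynomial in $\ell$ and $\beta_0$.
\item If ${\rm char}(\kk)=0$, a randomized algorithm computes all the numbers $\beta_{i,\bfs}$, with error probability at most $1/32$, in expected time polynomial in $\ell$ and $\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. For (b), consider the matrix formed by the boundaries of the new $(i+1)$-cells of a round. Its nonzero entries are $1$ or negatives of coefficients of the final map $\psi_i$. Line~\ref{line:prune} deletes rows and columns of this matrix and performs Gaussian elimination on it, so every entry that appears is a quotient of two of its minors. The bit size of such a quotient is polynomial in that of $\psi_i$; see \cite[Sect.~3.3]{Sch}. This proves the first assertion. The second follows by induction on $q$, using Theorem~\ref{thm:main}~(c).

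For (c), we use the formula $\beta_{i,\bfs}=\dim_\kk\widetilde H_{i-1}(T_\bfs;\kk)$ of \cite[Prop.~2.1]{Pison} and \cite[Prop.~5.1]{OV}, where $T_\bfs$ is the simplicial complex of the sets $G\subset\{1,\ldots,d\}$ with $\bfs-\sum_{i\in G}\bfe_i\in\mS$. Over every field, Algorithm~\ref{alg:main} shows that the shifts are joins of elements of $\aps$ and that the total Betti number is at most $2^{\beta_0}$. There are at most $2^{\beta_0}$ such joins $\bfs$.

For each of them, choose a nonzero minor of maximal order in each of the at most $d$ boundary matrices of $T_\bfs$. This minor has absolute value at most $d^{2^d}$, and so it has at most $d\,2^d$ prime factors. Hence the Betti numbers over $\Q$ and over $\mathbb F_\pi$ agree for all but at most $d^2\,2^{d+\beta_0}$ primes $\pi$.

For a suitable absolute constant $c$, a random prime with $c(d+\beta_0)$ bits is exceptional with probability at most $2^{-5\beta_0}$. We run the algorithm modulo such a prime. The time spent on an exceptional prime is at most $2^{4\beta_0}$ times a polynomial in $\ell$ and $\beta_0$, so the expected time is as stated.
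\end{proof}

Algorithm~\ref{alg:main} does not use that $\mS$ is closed under addition. Taking the $\bfe_i$ to be the unit vectors and $P$ to be the set of exponents of the minimal generators of a monomial ideal, we obtain the following.

\begin{corollary}\label{cor:monomial}
The minimal free resolution of a monomial ideal in $d$ variables, with $N$ minimal generators and total Betti number $\beta$, can be computed from these generators with $O(N\beta^3)$ field operations and $O(dN\beta^2)$ operations on exponents.
\end{corollary}

\section{Comparison with the Schreyer resolution}\label{sec:schreyer}

We recall the construction of \cite[Sect.~1]{GGG}, for a homogeneous ideal $I$ as in the introduction. Initial terms are taken for the $\omega$-graded reverse lexicographic order. Let $\mB_0$ be the set of monomials outside $\ini I+\id{y_1,\ldots,y_d}$; it minimally generates $R/I$ over $A$. For $u\in\mB_0$, set $I_u:=(\ini I:u)\cap A$. Let $\mB_1'$ be the set of products $uM$, where $u\in\mB_0$ and $M$ is a minimal monomial generator of $I_u$.

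By \cite[Thm.~1.7]{GGG}, the elements $M\eps_u$ with $uM\in\mB_1'$ are the initial terms of the reduced Gröbner basis of $\ker(\psi_0)$, for the order induced from $R$. Iterating Schreyer's theorem \cite[Thm.~15.10]{Eis} gives the {\it Schreyer resolution}. Its bases are indexed by multisets of monomials $\mB_0'=\mB_0,\mB_1',\mB_2',\ldots$, whose degrees are its shifts. To prune it is to select $\mB_i\subset\mB_i'$ whose degrees are the shifts of the short resolution.

\begin{corollary}
For a simplicial toric ring of any dimension, the Schreyer resolution is pruned by keeping, for each $i$ and each $\bfs\in\mS$, exactly $\dim_\kk H_{i-1}(Q_\bfs)$ of the elements of $\mB_i'$ with $\mS$-degree $\bfs$.
\end{corollary}

\begin{proof}
The Schreyer resolution is $\mS$-graded, so it has the short resolution as a graded direct summand. Hence $\mB_i'$ has at least $\beta_{i,\bfs}$ elements of degree $\bfs$. Now apply Proposition~\ref{prop:rule}.
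\end{proof}

In the rest of this section we show that no method that first builds the Schreyer resolution can achieve the bounds of Theorem~\ref{thm:main}. For the standard grading, part (a) of the next lemma is contained in \cite[Prop.~3.7]{Han}.

\begin{lemma}\label{lem:frame}
Let $I=I_\mA$ be a simplicial toric ideal and $u\in\mB_0$. Set $\bfb=\degs u$.
\begin{enumerate}[\rm(a)]
\item The ideal $I_u$ is generated by the monomials $\mu(\bfb,\bfb\vee\bfb')$, where $\bfb'$ runs over the elements of $\aps$ in the class of $\bfb$ such that the last nonzero entry of $\bfb-\bfb'$ is positive.
\item For all $i$, the number $|\mB_i'|$ is at least the $i$-th Betti number of $A/I_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $v\mapsto\degs v$ is a bijection from $\mB_0$ to $\aps$, since both sets give minimal $\mS$-graded generating sets. A monomial lies outside $\ini I$ exactly when it is the smallest one of its $\mS$-degree, and such a monomial has the form $v\by^{\bfc'}$ with $v\in\mB_0$. Hence $\by^\bfc\in I_u$ if and only if some $v\by^{\bfc'}$ with $v\in\mB_0\setminus\{u\}$ has the same $\mS$-degree as $u\by^\bfc$ and is smaller.

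Put $\bfb'=\degs v$. Equality of the degrees means that $\bfb-\bfb'=\sum_i(c_i'-c_i)\bfe_i$. In that case, $v\by^{\bfc'}$ is the smaller monomial if and only if the last nonzero entry of $\bfb-\bfb'$ is positive. For a given $\bfb'$ in the class of $\bfb$, a suitable $\bfc'\in\N^d$ exists if and only if $\mu(\bfb,\bfb\vee\bfb')$ divides $\by^\bfc$. This proves (a).

The initial terms of the syzygies given by Schreyer's theorem depend only on the initial terms of the Gröbner basis and on its numbering. Apply the same iteration, with the same choices, to the monomials $M\eps_v$ with $vM\in\mB_1'$. The result is a free resolution of $\bigoplus_{v\in\mB_0}A/I_v$ with ranks $|\mB_i'|$. This proves (b).
\end{proof}

Our examples use a construction similar to that of \cite[Sect.~4]{GGG}. Let $J_1,\ldots,J_{m-1}$ be nonzero monomial ideals of $A$. If $m\geq3$, assume that all of them contain $y_1\cdots y_d$. With $\one=(1,\ldots,1)$, set
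\[
\mS:=m\N^d\ \cup\ \bigcup_{l=1}^{m-1}\big\{(m+l)\one+m\bfc : \by^\bfc\in J_l\big\}.
\]
This set is stable under adding elements of $m\N^d$. The sum of two elements outside $m\N^d$ either lies in $m\N^d$, which is always the case for $m=2$, or has the form $(m+l)\one+m\bfc$ with $1\le l<m$ and all $c_i\ge1$. So $\mS$ is a simplicial monoid, and we take $\bfe_i$ to be $m$ times the $i$-th unit vector.

The nonzero elements of $\aps$ correspond to the minimal generators of the ideals $J_l$, and we take them as the remaining elements of $\mA$. Up to shifts, $\ks\cong A\oplus J_1\oplus\cdots\oplus J_{m-1}$.

\begin{proposition}\label{prop:gap}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For every $k\geq1$, there is a simplicial toric ring of dimension $4$ with $\beta\le6k-2$ and $|\mB_1'|\ge k^2$.
\item For all $1\le p<r$, there is a simplicial toric ring with $d=2r$, $n=4r+p+3$, projective dimension $p$ over $A$ and $\beta=4r+2+2^{p+1}$, such that
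\[
|\mB_i'|\ge\binom{\lceil r/2\rceil}{i}\qquad\text{for all }i.
\]
This holds for every order of the variables in which those of $A$ come last.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take $m=2$ and $J_1=J'+J''$, where
\[
J'=\id{y_2^{\,l}y_3^{\,2k+1-l}:1\le l\le k},\qquad J''=\id{y_1^{\,k+1-j}y_3^{\,j}y_4:1\le j\le k}.
\]
One has $J'\cap J''=y_1y_4J'$. Up to a monomial factor, each of $J'$, $J''$ and $J'\cap J''$ is minimally generated by $k$ monomials in two variables, so it has total Betti number $2k-1$. The exact sequence $0\to J'\cap J''\to J'\oplus J''\to J_1\to0$ gives $\beta\le1+3(2k-1)$.

Let $u\in\mB_0$ correspond to the $j$-th generator of $J''$. By Lemma~\ref{lem:frame}~(a), $I_u$ is generated by the $k$ monomials $y_2^{\,l}y_3^{\,2k+1-l-j}$, together with $y_1$ if $j>1$. These generators are minimal, and summing over $j$ gives $|\mB_1'|\geq k^2$.

For (b), call the variables of $A$, in any order, $\xi_1,\ldots,\xi_r,\eta_1,\ldots,\eta_r$. Put $X=\xi_1\cdots\xi_r$ and $Y=\eta_1\cdots\eta_r$, and take $m=4$ and
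\begin{gather*}
J_1=\id{\eta_1X/\xi_1,\ldots,\eta_rX/\xi_r,\,X},\qquad
J_2=\id{\xi_1Y/\eta_1,\ldots,\xi_rY/\eta_r,\,Y},\\
J_3=\id{\xi_1,\ldots,\xi_{p+1}}.
\end{gather*}
Run Algorithm~\ref{alg:main} on $J_1$, with the generators in the displayed order. The least common multiple of any two of them is divisible by $X$, so the first $r$ rounds create only $0$-cells. The last round adds one $0$-cell and $r$ cells of degree $1$, and there is no pivot. Thus $J_1$ has Betti numbers $(r+1,r)$, and so does $J_2$. The ideal $J_3$ has projective dimension $p$ and total Betti number $2^{p+1}-1$. This gives the stated values.

Let $u,v\in\mB_0$ correspond to $X\in J_1$ and $Y\in J_2$. By Lemma~\ref{lem:frame}~(a),
\[
I_u=\id{\eta_j:\xi_j\text{ comes after }\eta_j},\qquad I_v=\id{\xi_j:\eta_j\text{ comes after }\xi_j}.
\]
One of these two ideals is generated by at least $\lceil r/2\rceil$ variables, and Lemma~\ref{lem:frame}~(b) completes the proof.
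\end{proof}

For $p=1$, the short resolution in (b) has total rank $4r+6$, while the Schreyer resolution has total rank at least $2^{r/2}$. Stopping the latter at the correct length does not give a polynomial bound either: for $p=\lfloor\log_2r\rfloor$ one has $\beta\le6r+2$ and $|\mB_p'|\geq\beta^{\,\Omega(\log\beta)}$.

\section{Dependence on the toric hypothesis}\label{sec:hard}

In this section, $\kk$ is any fixed field and the grading is standard. By a {\it binomial ideal} we mean an ideal generated by monomials and differences of two monomials.

Both proofs use the following construction. Let $R=A[x_1,\ldots,x_c]$, with the variables of $A$ last. Let $U\subset\bigoplus_tAx_t$ be a graded $A$-submodule generated in degrees at least $2$, and set
\[
I(U):=\id{x_1,\ldots,x_c}^2+UR=\id{x_1,\ldots,x_c}^2\oplus U.
\]
Then $R/I(U)=A\oplus\big(\bigoplus_tAx_t\big)/U$. Hence $A$ is a Noether normalization, $\mB_0=\{1,x_1,\ldots,x_c\}$, and $\ker(\psi_0)=U$. The reduced Gröbner basis of $I(U)$ consists of that of $U$ and the monomials $x_tx_{t'}$.
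\medskip

For simplicial toric rings of all dimensions, Theorem~\ref{thm:main}~(c) and Corollary~\ref{cor:bits} give $\psi_1$ in time polynomial in the input and $\beta_0$. Unless ${\rm P}={\rm NP}$, this fails for binomial ideals.

\begin{theorem}\label{thm:np}
The following problem is {\rm NP}-hard. Given the reduced Gröbner basis of a homogeneous binomial ideal with $\mB_0=\{1,x_1,\ldots,x_{n-d}\}$, and a monomial $w$ that is the only one of its degree in $\mB_1'$, decide whether $w\in\mB_1$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a formula in conjunctive normal form in $k\ge2$ Boolean variables, indexed by $1,\ldots,k$. We construct in polynomial time an instance in which $w\in\mB_1$ if and only if $\varphi$ is satisfiable.

Reading the literals of $\varphi$ clause by clause gives an acyclic directed graph that evaluates $\varphi$. It has two sinks, $\top$ and $\bot$. Every other node $t$ has an index $i(t)$ and two successors $t_0$ and $t_1$, and one moves to $t_b$ when the variable of index $i(t)$ has value $b$. Call a node {\it idle} if it has index $0$ and its two successors coincide. Insert an idle node in the middle of every arrow, and add an idle starting node $\circ$. Now $\circ$ and the predecessors of $\bot$ have index $0$, and two consecutive nodes that are not sinks have different indices.

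Let $A=\kk[z,p_0,q_0,\ldots,p_k,q_k]$, with the variables in this order. The other variables are $x_*$ and one $x_t$ for each node $t\neq\top$, ordered so that $x_t>x_{t'}$ whenever $t'$ is a successor of $t$. Put $x_\top:=0$. Let $U$ be generated by the following homogeneous elements, in each of which the first term is the initial one:
\begin{enumerate}[(1)]
\item $p_i^2x_t$, $p_iq_ix_t$ and $q_i^2x_t$, for $0\le i\le k$ and every node $t\ne\top$;
\item $p_{i(t)}x_t-p_{i(t)}x_{t_0}$ and $q_{i(t)}x_t-q_{i(t)}x_{t_1}$, for every node $t\neq\top,\bot$;
\item $q_1\cdots q_{j-1}p_j\,x_\bot-p_1\cdots p_{j-1}q_j\,x_\circ$, for $1\le j\le k$;
\item $z^kx_*-p_1\cdots p_k\,x_\circ$ and $p_0x_*$;
\item $w:=p_0q_1\cdots q_k\,x_\bot$.
\end{enumerate}

We apply Buchberger's criterion. Take two of these elements whose initial terms involve the same $x_t$, where $t$ is a node. The least common multiple of these terms has degree at least $2$ in some pair $\{p_i,q_i\}$. In (2) and (3), the two terms have the same degree in each such pair. Hence every term of the $S$-polynomial is a multiple of a monomial in (1), and the $S$-polynomial reduces to zero.

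The only other $S$-polynomial comes from (4), and it is $p_0p_1\cdots p_k\,x_\circ$ up to sign. Identify an integer $0\le a<2^k$ with the assignment given by its binary digits $a_1,\ldots,a_k$, where $a_1$ is the least significant one, and set
\[
m_a:=p_0\prod_{a_i=0}p_i\prod_{a_i=1}q_i.
\]
The elements (2) reduce $m_ax_\circ$ to zero if $a$ satisfies $\varphi$, and to $m_ax_\bot$ otherwise. For $a<2^k-1$, the elements (3) reduce $m_ax_\bot$ to $m_{a+1}x_\circ$. Moreover $m_{2^k-1}x_\bot=w$. So (2) and (3) reduce the $S$-polynomial $m_0x_\circ$ to zero if $\varphi$ is satisfiable, and to $w$ if it is not. In both cases, (1)--(5) is a Gröbner basis of $U$.

Remove from (1) the monomials that are divisible by an initial term of (2) or (3). No remaining initial term divides another one. By our conditions on the indices, no second term in (2), (3) or (4) is divisible by an initial term. We have thus written down the reduced Gröbner basis of $U$, and $w\in\mB_1'$.

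Let $U'$ be the submodule generated by (1)--(4). These elements have degree at most $k+1$, while $w$ has degree $k+2$. So $w\in\mB_1$ if and only if $w\notin U'$. If $\varphi$ is not satisfiable, the reduction above shows that $w\in U'$. If $\varphi$ is satisfiable, it shows that (1)--(4) is a Gröbner basis of $U'$. None of its initial terms divides $w$, and hence $w\notin U'$.
\end{proof}

Theorem~\ref{thm:np} does not exclude an algorithm that is polynomial in the total rank $\beta$, since $\beta$ may be large in these examples. To exclude it, we use the {\it multicoloured clique} problem: given a graph whose vertices are partitioned into sets $V_1,\ldots,V_h$, decide whether it has a clique with one vertex in each $V_i$. This problem is ${\rm W}[1]$-hard for the parameter $h$ \cite[Ch.~13]{CFK}. Thus, if it can be solved in time $f(h)$ times a fixed polynomial in the size of the graph, for some computable function $f$, then ${\rm FPT}={\rm W}[1]$.

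\begin{theorem}\label{thm:w1}
Suppose that an algorithm takes binomial generators of any homogeneous binomial ideal $I$ for which $A$ is a Noether normalization, and computes the shifts of the short resolution of $R/I$ in time polynomial in the size of the input and $\beta$. Then ${\rm FPT}={\rm W}[1]$.
\end{theorem}

\begin{proof}
Take an instance of multicoloured clique with edge set $E$. We may assume that $h\ge3$, that $|V_i|\ge2$ for all $i$, and that no edge lies inside a set $V_i$. Let $A$ have one variable $y_v$ for each vertex $v$, and put $Y_i:=\prod_{v\in V_i}y_v$. Number the $c=\binom h2$ pairs $\{i,i'\}$ by the elements of $\Z/c\Z$. For an edge $e=\{v,v'\}$ with $v\in V_i$ and $v'\in V_{i'}$, let $l(e)$ be the number of $\{i,i'\}$, and set
\[
M_e:=\frac{Y_iY_{i'}}{y_vy_{v'}}.
\]
Let $U\subset\bigoplus_{l\in\Z/c\Z}Ax_l$ be generated by all the monomials $Y_ix_l$ and all the binomials $M_e(x_{l(e)}-x_{l(e)+1})$. Write $R/I(U)=A\oplus M$.

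Let $\Delta$ be the multigraph with vertex set $\Z/c\Z$ in which each $e\in E$ joins $l(e)$ and $l(e)+1$. Consider the tensor product of the Koszul complex over $\kk$ of the sequence $(1,\ldots,1)$ of length $h$ with the chain complex of $\Delta$. It has a basis of elements $G\otimes g$, where $G\subset\{1,\ldots,h\}$ and $g$ is a vertex or an edge of $\Delta$. Label $G\otimes g$ by the monomial $\lcm(\prod_{i\in G}Y_i,M_g)$, where $M_g=1$ for a vertex $g$. Multiplying each coefficient by the quotient of the labels, as in \eqref{eq:maps}, gives a multigraded complex $\mC$ of free $A$-modules. Its total rank is $2^h(c+|E|)$, and $H_0(\mC)\cong M$ up to a shift by one.

Fix a monomial $m\in A$. Let $\Delta_m$ be the subgraph of $\Delta$ with all the vertices and with the edges $e$ such that $M_e$ divides $m$. The component of $\mC$ in the multidegree of $m$ is the tensor product of the Koszul complex on the indices $\{i: Y_i\text{ divides }m\}$ with the chain complex of $\Delta_m$. It is exact if some $Y_i$ divides $m$.

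Otherwise, this component is the chain complex of $\Delta_m$, and we can choose for each $i$ a vertex $v_i\in V_i$ such that $y_{v_i}$ does not divide $m$. An edge between $V_i$ and $V_{i'}$ that belongs to $\Delta_m$ must then be $\{v_i,v_{i'}\}$. So $\Delta_m$ is a subgraph of a cycle of length $c$, and it can be the whole cycle only if $v_1,\ldots,v_h$ form a clique. Conversely, if $v_1,\ldots,v_h$ is a multicoloured clique and $m=\prod_iY_i/y_{v_i}$, then $\Delta_m$ is the whole cycle. We conclude that $H_j(\mC)=0$ for $j\geq2$, and that
\[
H_1(\mC)=0\ \Longleftrightarrow\ \text{there is no multicoloured clique}.
\]

If there is no clique, then $\mC$ resolves $M$, and so $\beta\le B:=1+2^h(c+|E|)$. Run the assumed algorithm on $I(U)$ for the number of steps that its time bound allows when $\beta\le B$. If it does not stop, there is a clique. If it stops, its output gives the Hilbert series of $H_0(\mC)$. This series equals the alternating sum of the Hilbert series of the modules of $\mC$ if and only if $H_1(\mC)=0$, which we test by comparing numerators. We have thus solved the instance in time $2^{O(h)}$ times a fixed polynomial in its size.
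\end{proof}

\end{document}
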